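\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Fix}{\operatorname{\mathtt{Fix}}}
\newcommand{\RCP}{\operatorname{\mathtt{RCP}}}
\newcommand{\CC}{\operatorname{\mathtt{C*}}}
\newcommand{\Aa}{\operatorname{\mathtt{C*act}}}
\newcommand{\rt}{\textup{rt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lsp}{\operatorname{span}}

\begin{document}

\title[A spatial proof of naturality]{A spatial proof of the naturality\\ of Rieffel's Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group with a free and proper action on a space $T$. For every system $(A,\alpha)$ with an equivariant nondegenerate homomorphism of $C_0(T)$ into $M(A)$, Rieffel constructed a Morita equivalence between $A\rtimes_{\alpha,r}G$ and a generalised fixed-point algebra. An Huef, Kaliszewski, Raeburn and Williams proved that the fixed-point algebra is functorial for equivariant right-Hilbert bimodules, and that the equivalence is natural. We give a short proof of their two theorems, and of Rieffel's, based on one commutation relation between spaces of operators in the regular representation.
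\end{abstract}

\subjclass[2020]{46L55, 46L08}

\maketitle

\section{Introduction}

When a locally compact group $G$ acts freely and properly on a locally compact space $T$, a theorem of Green says that $C_0(T)\rtimes G$ is Morita equivalent to $C_0(T/G)$ \cite{green}. Rieffel extended this to actions $\alpha$ on $C^*$-algebras $A$ for which there is an equivariant nondegenerate homomorphism $\phi:C_0(T)\to M(A)$ \cite{proper,integrable}. The orbit space is then replaced by a \emph{generalised fixed-point algebra} $\Fix(A,\alpha,\phi)$ in $M(A)$, and there is an imprimitivity bimodule $Z(A,\alpha,\phi)$ linking $A\rtimes_{\alpha,r}G$ to this algebra.

Kaliszewski, Quigg and Raeburn showed that Rieffel's equivalence is natural with respect to nondegenerate homomorphisms which respect $\phi$ \cite{kqr}. An Huef, Kaliszewski, Raeburn and Williams then allowed equivariant right-Hilbert bimodules as morphisms, with no condition involving $\phi$. They proved that $\Fix$ is still a functor and that $Z$ is still natural \cite[Theorems~3.3 and~3.5]{hkrw}, and applied this to Mansfield imprimitivity and to graph algebras. Their proof splits each morphism into a homomorphism, to which \cite{kqr} applies, and an imprimitivity bimodule. Most of the work goes into showing that the pieces can be reassembled compatibly with composition.

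Buss and Echterhoff later gave a different treatment, which also covers saturated actions and full and exotic crossed products \cite[\S6]{be2}. It rests on their theory of weakly proper actions on algebras \cite{be1} and on Hilbert modules \cite[\S\S3--4]{be2}. There the modules are built by completing spaces of compactly supported elements, and are compared using inductive-limit convergence in those spaces.

Here we prove the theorems of \cite{hkrw} directly from the definitions. We attach to $T$ a space $R$ of operators such that $RR^*$ is the image of $C_0(T)\rtimes G$ in a regular representation $(\pi,\rho)$, and $RR^*R=R$. (Products of spaces denote closed linear spans.) If $S$ is one of our algebras or bimodules, then
\begin{equation}\label{eq-key}
\pi(S)RR^*=RR^*\pi(S),
\end{equation}
because both sides are the reduced crossed product of $S$. Rieffel's bimodule is $\pi(A)R$, and the fixed-point bimodule of ${}_AX_B$ is $R^*\pi(X)R$. So naturality is the calculation
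\[
\big(\pi(A)R\big)\big(R^*\pi(X)R\big)=\pi(X)R=\big(\pi(X)RR^*\big)\big(\pi(B)R\big).
\]
Since Rieffel's bimodules are invertible morphisms, functoriality of $\Fix$ follows formally.

This argument treats all morphisms at once, and it needs no convergence theory for the modules: the approximations take place in $L^1$, and the only substantial one is an application of the Stone--Weierstrass theorem on $T\times G$. We use no result from \cite{hkrw}, \cite{kqr}, \cite{be1} or \cite{be2}. Nor do we assume Rieffel's theorem or the existence of the averaging map of \cite{quigg}, since both come out of the same calculation. We take for granted only standard facts about Hilbert modules and reduced crossed products.

Several ingredients are borrowed. The operators which make up $R$, and the realisation of Hilbert modules as spaces of such operators, are due to Meyer \cite[\S\S4--5]{meyer}, who built on \cite{proper}. The description of $RR^*$ is the density statement in Green's theorem. The formula $\pi(A)R$ is a spatial version of the tensor-product decomposition in \cite[Proposition~2.9]{be1}, and the strategy of reaching fixed-point bimodules through modules over crossed products is that of \cite{be2}. Calculations with closed spans of operators are common in the theory of quantum groups; see \cite{vaes}, for example. Our contribution is the observation that \eqref{eq-key}, applied to subspaces as well as subalgebras, is all that one needs.

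We describe the categories in \S\ref{sec-cat}. In \S\ref{sec-fix} we define $\Fix$ as in \cite{hkrw} and state the results, and in \S\ref{sec-proofs} we prove them.

\section{The semi-comma category and crossed products}\label{sec-cat}

Throughout, $G$ is a locally compact group with left Haar measure and modular function $\Delta$, acting freely and properly on the right of a locally compact Hausdorff space $T$. Thus $(t,s)\mapsto(t,ts)$ is an injective proper map of $T\times G$ into $T\times T$. We write $\rt_s(f)(t)=f(ts)$. By properness, $s\mapsto\rt_s(f)g$ has compact support whenever $f,g\in C_c(T)$. We make no countability assumptions, and we extend automorphisms and nondegenerate homomorphisms to multiplier algebras without changing notation.

A \emph{right-Hilbert $A$\,--\,$B$ bimodule} is a full Hilbert $B$-module $X$ with a nondegenerate homomorphism $\kappa:A\to\LL(X)$. The isomorphism classes $[X]$ are the morphisms from $A$ to $B$ in a category $\CC$, in which $[Y][X]=[X\otimes_BY]$ and the classes of imprimitivity bimodules are invertible \cite[\S2]{taco}.

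An \emph{object} of the semi-comma category $\Aa(G,(C_0(T),\rt))$ of \cite{hkrw} is a triple $(A,\alpha,\phi_A)$, where $\alpha$ is a strongly continuous action of $G$ on a $C^*$-algebra $A$ and $\phi_A:C_0(T)\to M(A)$ is a nondegenerate $\rt$\,--\,$\alpha$ equivariant homomorphism. A \emph{morphism} from $(A,\alpha,\phi_A)$ to $(B,\beta,\phi_B)$ is the equivariant isomorphism class $[X,u]$ of a right-Hilbert $A$\,--\,$B$ bimodule with a strongly continuous action $u$ such that
\[
u_s(a\cdot x\cdot b)=\alpha_s(a)\cdot u_s(x)\cdot\beta_s(b),\qquad
\langle u_s(x),u_s(y)\rangle=\beta_s(\langle x,y\rangle).
\]
Morphisms are composed by giving the tensor product the diagonal action.

The crossed product $X\rtimes_{u,r}G$ is the right-Hilbert $(A\rtimes_{\alpha,r}G)$\,--\,$(B\rtimes_{\beta,r}G)$ bimodule obtained by completing $C_c(G,X)$, with the operations
\begin{equation}\label{eq-conv}
\begin{aligned}
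(z\cdot\xi)(s)&=\int z(r)\cdot u_r(\xi(r^{-1}s))\,dr,\\
(\xi\cdot w)(s)&=\int \xi(r)\cdot\beta_r(w(r^{-1}s))\,dr,\\
\langle\xi,\eta\rangle(s)&=\int\beta_r^{-1}\big(\langle\xi(r),\eta(rs)\rangle\big)\,dr
\end{aligned}
\end{equation}
for $z\in C_c(G,A)$ and $w\in C_c(G,B)$. Sending $(A,\alpha,\phi_A)$ to $A\rtimes_{\alpha,r}G$ and $[X,u]$ to $[X\rtimes_{u,r}G]$ gives a functor $\RCP$ with values in $\CC$. This is a standard fact about arbitrary actions \cite[Theorem~3.7]{enchilada}; see also Remark~\ref{rem-rcp}.

\section{The functor Fix}\label{sec-fix}

Let $(A,\alpha,\phi_A)$ be an object. We usually write $f$ for $\phi_A(f)$, and we use the dense subspaces
\begin{align*}
A_c&:=\{fa:f\in C_c(T),\ a\in A\},\\
A_0&:=\lsp\{fag:f,g\in C_c(T),\ a\in A\}.
\end{align*}
The first result is Rieffel's theorem \cite{proper,integrable}, in the form used in \cite{kqr}.

\begin{prop}\label{prop-rieffel}
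For each $a\in A_0$ there is a unique $E^A(a)\in M(A)$ such that
\begin{equation}\label{eq-E}
E^A(a)b=\int\alpha_s(a)b\,ds\quad\text{for $b\in A_c$.}
\end{equation}
The norm closure $\Fix A=\Fix(A,\alpha,\phi_A)$ of $E^A(A_0)$ is a $C^*$-algebra, and $A_0$ completes to an $(A\rtimes_{\alpha,r}G)$\,--\,$\Fix A$ imprimitivity bimodule $Z_A=Z(A,\alpha,\phi_A)$ with inner products
\begin{equation}\label{eq-ips}
{}_{A\rtimes_{\alpha,r}G}\langle a,b\rangle(s)=\Delta(s)^{-1/2}a\alpha_s(b^*),\qquad
\langle a,b\rangle_{\Fix A}=E^A(a^*b).
\end{equation}
\end{prop}

The inner products of an imprimitivity bimodule determine its module actions, so \eqref{eq-ips} specifies $Z_A$ completely. In \cite{hkrw} the multiplier $E^A(a)$ is characterised by $\omega(E^A(a))=\int\omega(\alpha_s(a))\,ds$ for $\omega\in A^*$. Applying that equation to the functionals $\omega(\,\cdot\,b)$ gives \eqref{eq-E}, so the two definitions agree.

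Now let $[X,u]$ be a morphism from $(A,\alpha,\phi_A)$ to $(B,\beta,\phi_B)$. The linking algebra $L=\K(X\oplus B)$ is an object when we give it the action $L(u)$ by conjugation with $u\oplus\beta$ and the homomorphism $\phi_L=(\kappa\circ\phi_A)\oplus\phi_B$. Let $p,q\in M(L)=\LL(X\oplus B)$ be the projections onto $X$ and $B$, so that $pLq=X$, $pM(L)p=\LL(X)$ and $qM(L)q=M(B)$. Following \cite[\S3]{hkrw}, we set
\[
\Fix(X,u):=p\,\Fix(L,L(u),\phi_L)\,q.
\]

\begin{prop}\label{prop-bimod}
The space $\Fix(X,u)$ is a right-Hilbert $\Fix A$\,--\,$\Fix B$ bimodule, with $m\cdot x\cdot n=\kappa(m)xn$ and $\langle x,y\rangle=x^*y$ computed in $M(L)$.
\end{prop}

The main theorems are Theorems~3.3 and~3.5 of \cite{hkrw}.

\begin{thm}\label{thm-fix}
There is a functor $\Fix:\Aa(G,(C_0(T),\rt))\to\CC$ which sends $(A,\alpha,\phi_A)$ to $\Fix(A,\alpha,\phi_A)$ and $[X,u]$ to $[\Fix(X,u)]$.
\end{thm}

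\begin{thm}\label{thm-main}
The classes $[Z(A,\alpha,\phi_A)]$ are the components of a natural isomorphism from $\RCP$ to $\Fix$. That is, they are invertible, and for every morphism $[X,u]$ from $(A,\alpha,\phi_A)$ to $(B,\beta,\phi_B)$ we have
\begin{equation}\label{eq-nat}
Z_A\otimes_{\Fix A}\Fix(X,u)\cong(X\rtimes_{u,r}G)\otimes_{B\rtimes_{\beta,r}G}Z_B
\end{equation}
as right-Hilbert $(A\rtimes_{\alpha,r}G)$\,--\,$\Fix B$ bimodules.
\end{thm}

\section{Proofs of the theorems}\label{sec-proofs}

We will realise the four bimodules in \eqref{eq-nat} as spaces of adjointable operators. For sets $U$ and $W$ of operators, \emph{$UW$ always denotes the closed linear span of the products $vw$}; this multiplication is associative. Suppose that $U$ and $W$ are composable right-Hilbert bimodules whose actions are given by composition and whose inner products are $\langle v,v'\rangle=v^*v'$. Then
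\[
\langle v\otimes w,v'\otimes w'\rangle=w^*v^*v'w'=\langle vw,v'w'\rangle,
\]
so $v\otimes w\mapsto vw$ is an isomorphism of the balanced tensor product onto $UW$. Thus our task is to compute products of spaces of operators.

In \S\S\ref{sub-reg}--\ref{sub-id} we work inside one fixed object $(D,\sigma,\phi)$, which we choose in \S\ref{sub-end}.

\subsection{Averaging in the regular representation}\label{sub-reg}

Let $N$ be the $C^*$-algebra of all $x\in M(D)$ for which $s\mapsto\sigma_s(x)$ is norm continuous. It contains $1$, $D$ and $\phi(C_0(T))$. For a subspace $S$ of $N$ we write $S_0=\lsp\{fxg:f,g\in C_c(T),\ x\in S\}$. Notice that $\phi(C_c(T))\subset N_0$, and that each $x\in N_0$ satisfies $x=kx=xk$ for some real-valued $k\in C_c(T)$.

Let $L^2(G,D)$ be the Hilbert $D$-module obtained by completing $C_c(G,D)$ in the inner product $\int\xi(r)^*\eta(r)\,dr$. The formulas
\[
(\pi(x)\xi)(r)=\sigma_r(x)\xi(r),\qquad(\rho_s\xi)(r)=\Delta(s)^{1/2}\xi(rs)
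\]
define a covariant representation of $(N,\sigma)$ on $L^2(G,D)$. Its integrated form $\Lambda$ is an $L^1$-contractive $*$-homomorphism on the convolution algebra $C_c(G,N)$, given by
\[
(\Lambda(z)\xi)(r)=\int\sigma_r(z(s))\xi(rs)\Delta(s)^{1/2}\,ds\quad\text{for $\xi\in C_c(G,D)$.}
\]
The unitary which sends $\xi$ to $r\mapsto\Delta(r)^{-1/2}\xi(r^{-1})$ converts $(\pi,\rho)$ into the usual regular representation associated to the faithful representation of $N$ on $D$. So for every invariant $C^*$-subalgebra $A$ of $N$, the map $\Lambda$ is isometric for the reduced norm on $C_c(G,A)$ (see \cite[\S7.2]{williams}).

\begin{lemma}\label{lem-V}
For each $x\in N_0$ there are $V_x\in\LL(D,L^2(G,D))$ and $E(x)\in M(D)$ such that
\[
(V_xd)(r)=\sigma_r(x)d\quad\text{and}\quad E(x)d=\int\sigma_r(x)d\,dr\quad\text{for $d\in D_c$.}
\]
For $x,y\in N_0$ we have
\begin{equation}\label{eq-VV}
V_x^*V_y=E(x^*y),\qquad V_xV_y^*=\Lambda\big(s\mapsto\Delta(s)^{-1/2}x\sigma_s(y^*)\big).
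\end{equation}
For $h\in C_c(T)$, the function $h^\natural(t):=\int h(tr)\,dr$ is bounded, continuous and $G$-invariant, and $E(h)=\phi(h^\natural)$.
\end{lemma}

\begin{proof}
For $h,k\in C_c(T)$, the function $r\mapsto\rt_r(h)k$ lies in $C_c(G,C_0(T))$ and has integral $h^\natural k$. So $h^\natural$ is continuous. It is invariant and vanishes off $(\supp h)G$, so it is bounded. It also follows that $\int\rt_r(h)d\,dr=h^\natural d$ for $d\in D_c$.

Let $x\in N_0$, and choose a real $k\in C_c(T)$ with $x=kx=xk$. For $d\in D_c$ the function $V_kd$ lies in $C_c(G,D)$, and $\langle V_kd,V_kd\rangle=d^*(k^2)^\natural d$. Hence $V_k$ and $V_x=\pi(x)V_k$ extend to bounded operators on $D$. For $\xi\in C_c(G,D)$, put
\[
W\xi:=\int\sigma_r(x^*)\xi(r)\,dr.
\]
Then $\langle V_xd,\xi\rangle=d^*W\xi$ for $d\in D_c$, and hence for all $d\in D$. Taking $d=W\xi$ gives $\|W\xi\|\leq\|V_x\|\,\|\xi\|$, so $W$ extends to an adjoint for $V_x$.

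This formula for the adjoint shows that $E(x):=V_k^*V_x\in\LL(D)=M(D)$ has the required property, and that $V_x^*V_y=E(x^*y)$. It also shows that $V_x^*\xi\in D_c$, since $V_x^*\xi$ is fixed by any function in $C_c(T)$ which is $1$ on $(\supp k)(\supp\xi)^{-1}$. Applying this to $y$, we get
\[
(V_xV_y^*\xi)(r)=\sigma_r(x)\int\sigma_s(y^*)\xi(s)\,ds=\int\sigma_r\big(x\sigma_s(y^*)\big)\xi(rs)\,ds.
\]
Since $s\mapsto x\sigma_s(y^*)$ lies in $C_c(G,N)$, this is the second formula in \eqref{eq-VV}.
\end{proof}

We now define a closed space of operators $R$ and a $C^*$-algebra $P$ by
\[
R:=\overline{\{V_f:f\in C_c(T)\}},\qquad
P:=\overline{\{\Lambda(\phi\circ z):z\in C_c(G,C_0(T))\}}.
\]
Freeness of the action enters only through the next lemma.

\begin{lemma}\label{lem-R}
We have $RR^*=P$ and $PR=R$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the span of the functions $(t,s)\mapsto f(t)\overline{g(ts)}$ for $f,g\in C_c(T)$. By properness, $\mathcal A$ is contained in $C_c(T\times G)$, which we view as a dense subspace of $L^1(G,C_0(T))$. By \eqref{eq-VV}, $RR^*$ is the closure of $\{\Lambda(\phi\circ z):z\in\Delta^{-1/2}\mathcal A\}$. So for the first assertion it suffices to approximate each $z\in C_c(T\times G)$ in the $L^1$-norm by elements of $\Delta^{-1/2}\mathcal A$.

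Under pointwise operations, $\mathcal A$ is a $*$-algebra. It separates points because the action is free, and for each compact set it contains a function equal to $1$ on that set. By the Stone--Weierstrass theorem, there are $h_n\in\mathcal A$ converging uniformly to $\Delta^{1/2}z$. Choose $h\in\mathcal A$ equal to $1$ on $\supp z$. Then $\Delta^{-1/2}hh_n\to z$ uniformly with supports in $\supp h$, and hence in the $L^1$-norm.

For $f,g,k\in C_c(T)$, invariance of $(\bar gk)^\natural$ gives
\[
V_fV_g^*V_k=V_f\,\phi((\bar gk)^\natural)=V_{f(\bar gk)^\natural},
\]
so $PR=RR^*R\subset R$. Conversely, each $v\in R$ is the norm limit of the elements $(vv^*)^{1/n}v$ of $PR$.
\end{proof}

\subsection{Multiplying subspaces}\label{sub-mult}

We call a closed $\sigma$-invariant subspace $S$ of $N$ \emph{admissible} if $C_0(T)S=S=SC_0(T)$. Adjoints and products of admissible subspaces are admissible. For such $S$ we define
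\[
\cC(S):=\overline{\Lambda(C_c(G,S))},\qquad\cZ(S):=\pi(S)R,\qquad\cF(S):=R^*\pi(S)R.
\]
Clearly $\cF(S)^*=\cF(S^*)$. For $x\in S$ and $f,g\in C_c(T)$ we have $\pi(fx)V_g=V_{fxg}$ and $V_{\bar f}^*\pi(x)V_g=E(fxg)$, as one sees by evaluating on $D_c$. Therefore
\begin{equation}\label{eq-dense}
\cZ(S)=\overline{\{V_x:x\in S_0\}}\quad\text{and}\quad\cF(S)=\overline{E(S_0)}.
\end{equation}

\begin{prop}\label{prop-rules}
Suppose that $S$ and $S'$ are admissible. Then
\begin{equation}\label{eq-comm}
\pi(S)P=\cC(S)=P\pi(S),
\end{equation}
and consequently
\begin{gather}
\cZ(S)\cF(S')=\cZ(SS')=\cC(S)\cZ(S'),\label{eq-mod}\\
\cF(S)\cF(S')=\cF(SS'),\qquad\cC(S)\cC(S')=\cC(SS'),\label{eq-prod}\\
\cZ(S)^*\cZ(S)=\cF(S^*S),\qquad\cZ(S)\cZ(S)^*=\cC(SS^*).\label{eq-full}
\end{gather}
\end{prop}

\begin{proof}
For $x\in S$ and $z\in C_c(G,C_0(T))$, the operator $\pi(x)\Lambda(\phi\circ z)$ is the image under $\Lambda$ of the function $s\mapsto xz(s)$, which lies in $C_c(G,S)$. These functions include $s\mapsto\psi(s)xf$ for $\psi\in C_c(G)$ and $f\in C_0(T)$, so they span an $L^1$-dense subspace of $C_c(G,S)$. Thus $\pi(S)P=\cC(S)$. Since $S$ is invariant, the involution of $C_c(G,N)$ maps $C_c(G,S^*)$ onto $C_c(G,S)$. Hence $P\pi(S)=(\pi(S^*)P)^*=\cC(S^*)^*=\cC(S)$, and we have \eqref{eq-comm}.

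By Lemma~\ref{lem-R} and \eqref{eq-comm}, both $\cZ(S)\cF(S')$ and $\cC(S)\cZ(S')$ are equal to
\[
\pi(S)P\pi(S')R=\pi(S)\pi(S')PR=\pi(SS')R.
\]
This is \eqref{eq-mod}. To get \eqref{eq-prod}, multiply the first equality in \eqref{eq-mod} on the left by $R^*$, and the second on the right by $R^*$. The first equality in \eqref{eq-full} holds by definition, and the second is $\pi(S)P\pi(S^*)=\pi(SS^*)P$.
\end{proof}

\subsection{Recognising Rieffel's bimodule}\label{sub-id}

Applying Lemma~\ref{lem-V} with $D=A$ shows that the map $E^A$ of \eqref{eq-E} exists for every object $(A,\alpha,\phi_A)$; it is unique because $A_c$ is dense. We say that $(A,\alpha,\phi_A)$ \emph{sits in} $(D,\sigma,\phi)$ if $M(A)$ has been identified with a $C^*$-subalgebra of $M(D)$, with identity $e$ say, in such a way that
\[
AD=eD,\qquad\sigma_s|_{M(A)}=\alpha_s,\qquad\phi(f)e=e\phi(f)=\phi_A(f).
\]
Then $A$ is an admissible subspace of $N$, and we use $\Lambda$ to identify $A\rtimes_{\alpha,r}G$ with $\cC(A)$.

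\begin{lemma}\label{lem-id}
Suppose that $(A,\alpha,\phi_A)$ sits in $(D,\sigma,\phi)$. Then $\Fix A=\cF(A)$ is a $C^*$-algebra, $\cZ(A)$ is a $\cC(A)$\,--\,$\cF(A)$ imprimitivity bimodule, and $a\mapsto V_a$ identifies the completion $Z_A$ of $A_0$ with $\cZ(A)$.
\end{lemma}

\begin{proof}
Let $a\in A_0$. For $b\in A_c$ and $d\in D$, both $E^A(a)$ and $E(a)$ send $bd$ to $\int\alpha_s(a)bd\,ds$, so they agree on $eD$. Both vanish on $(1-e)d$ for $d\in D_c$, because $(1-e)d\in D_c$ and $\alpha_s(a)(1-e)=0$. Thus $E^A(a)=E(a)$, and $\Fix A=\cF(A)$ by \eqref{eq-dense}.

Since $A=A^*=AA$, Proposition~\ref{prop-rules} says that $\cF(A)$ is a $C^*$-algebra, and that $\cZ(A)$ is a $\cC(A)$\,--\,$\cF(A)$ bimodule on which the inner products $vw^*$ and $v^*w$ are full. The linear map $a\mapsto V_a$ has dense range by \eqref{eq-dense}, and by \eqref{eq-VV} it carries the pairings \eqref{eq-ips} to these inner products.
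\end{proof}

Every object sits in itself, so this proves Proposition~\ref{prop-rieffel}.

\subsection{Naturality and functoriality}\label{sub-end}

\begin{proof}[Proof of Proposition~\ref{prop-bimod} and Theorems~\ref{thm-fix} and~\ref{thm-main}]
Let $[X,u]$ be a morphism from $(A,\alpha,\phi_A)$ to $(B,\beta,\phi_B)$, and let $L$, $p$ and $q$ be as in \S\ref{sec-fix}. Since $\kappa$ need not be injective, we add a copy of $A$ to $L$, and take
\[
(D,\sigma,\phi):=(A\oplus L,\ \alpha\oplus L(u),\ \phi_A\oplus\phi_L).
\]
We identify $M(L)$, and with it $X$ and $M(B)$, with subspaces of the second summand of $M(D)=M(A)\oplus M(L)$. We embed $M(A)$ by
\[
m\mapsto m\oplus\begin{pmatrix}\kappa(m)&0\\0&0\end{pmatrix}.
\]
Since $\kappa$ is nondegenerate and equivariant, $A$, $B$ and $L$ all sit in $D$, with identities $1\oplus p$, $0\oplus q$ and $0\oplus1$. The actions on $X$ are now given by multiplication in $N$, the inner product is $x^*y$, and
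\begin{equation}\label{eq-X}
AX=X=XB,\qquad X^*X=B.
\end{equation}
In particular, $X$ is admissible, because $A$ and $B$ are.

The projections $p$ and $q$ are invariant and commute with $\phi(C_0(T))$. So compression by $p$ and $q$ maps $L_0$ onto its subspace $X_0$, and $pE(l)q=E(plq)$ for $l\in L_0$. Since $\Fix L=\overline{E(L_0)}$ by Lemma~\ref{lem-id} and \eqref{eq-dense}, we deduce that
\[
\Fix(X,u)=\overline{E(X_0)}=\cF(X).
\]
By \eqref{eq-prod} and \eqref{eq-X},
\[
\cF(A)\cF(X)=\cF(X)=\cF(X)\cF(B),\qquad\cF(X)^*\cF(X)=\cF(B).
\]
As $\cF(A)=\Fix A$ and $\cF(B)=\Fix B$, this proves Proposition~\ref{prop-bimod}.

The three operations in \eqref{eq-conv} are the products $z*\xi$, $\xi*w$ and $\xi^**\eta$ in $C_c(G,N)$. Since $\Lambda$ is a $*$-homomorphism which is isometric for the reduced norms on $C_c(G,A)$ and $C_c(G,B)$, it identifies the bimodule $X\rtimes_{u,r}G$ with $\cC(X)$. Now Lemma~\ref{lem-id}, \eqref{eq-mod} and \eqref{eq-X} give
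\begin{align*}
Z_A\otimes_{\Fix A}\Fix(X,u)&\cong\cZ(A)\cF(X)=\cZ(X)=\cC(X)\cZ(B)\\
&\cong(X\rtimes_{u,r}G)\otimes_{B\rtimes_{\beta,r}G}Z_B,
\end{align*}
which is \eqref{eq-nat}.

The morphisms $[Z_A]$ are invertible by Proposition~\ref{prop-rieffel}, so we can rewrite \eqref{eq-nat} as
\[
[\Fix(X,u)]=[Z_B]\,\RCP([X,u])\,[Z_A]^{-1}.
\]
The right-hand side depends only on $[X,u]$, and is an identity morphism when $[X,u]$ is. If $[Y,v]$ is a morphism from $(B,\beta,\phi_B)$ to $(C,\gamma,\phi_C)$, then
\begin{align*}
[\Fix(Y,v)]\,[\Fix(X,u)]&=[Z_C]\,\RCP([Y,v])\,\RCP([X,u])\,[Z_A]^{-1}\\
&=[\Fix(X\otimes_BY,u\otimes v)].
\end{align*}
So $\Fix$ is a functor, and \eqref{eq-nat} says that the $[Z_A]$ form a natural isomorphism.
\end{proof}

\begin{remark}\label{rem-rcp}
The last step used that $\RCP$ preserves composition, and this too can be read off from Proposition~\ref{prop-rules}. We enlarge $D$ by the $3\times3$ matrix algebra of \cite[\S4.2]{hkrw}, taking
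\[
D=\K(A)\oplus\K(X\oplus B)\oplus\K\big((X\otimes_BY)\oplus Y\oplus C\big),
\]
with $\sigma$ and $\phi$ coming from the actions of $G$ and the left actions of $C_0(T)$ on the six modules. Let $A$ act on $A$, $X$ and $X\otimes_BY$, let $B$ act on $B$ and $Y$, and let $C$ act on $C$. Let $x\in X$ act by $b\mapsto x\cdot b$ and $y\mapsto x\otimes y$, and let $y\in Y$ act by $c\mapsto y\cdot c$. In each case the operator is zero on the other summands. This embeds $A$, $B$, $C$, $X$ and $Y$ equivariantly as admissible subspaces of $N$, with all actions and inner products given by multiplication, so $XY\cong X\otimes_BY$. As in the proof, $\Lambda$ identifies the crossed-product bimodules with $\cC(X)$, $\cC(Y)$ and $\cC(XY)$. Then the equality $\cC(X)\cC(Y)=\cC(XY)$ in \eqref{eq-prod} gives
\[
(X\rtimes_{u,r}G)\otimes_{B\rtimes_{\beta,r}G}(Y\rtimes_{v,r}G)\cong(X\otimes_BY)\rtimes_{u\otimes v,r}G.
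\]
\end{remark}

\begin{remark}
The proof is short because everything takes place in the regular representation. That is the setting of \cite{hkrw}, but we do not recover the results of \cite{be2} on full and exotic crossed products.
\end{remark}

\begin{thebibliography}{99}

\bibitem{be1} A. Buss and S. Echterhoff, \emph{Universal and exotic generalized fixed-point algebras for weakly proper actions and duality}, Indiana Univ. Math. J. \textbf{63} (2014), 1659--1701; arXiv:1304.5697.

\bibitem{be2} A. Buss and S. Echterhoff, \emph{Imprimitivity theorems for weakly proper actions of locally compact groups}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2412--2457; arXiv:1305.5100.

\bibitem{taco} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Naturality and induced representations}, Bull. Austral. Math. Soc. \textbf{61} (2000), 415--438.

\bibitem{enchilada} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, \emph{A categorical approach to imprimitivity theorems for $C^*$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006), no.~850.

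\bibitem{green} P. Green, \emph{$C^*$-algebras of transformation groups with smooth orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem{hkrw} A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams, \emph{Naturality of Rieffel's Morita equivalence for proper actions}, Algebr. Represent. Theory \textbf{14} (2011), 515--543; arXiv:0810.2819. (Our references follow the numbering of the arXiv version.)

\bibitem{kqr} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Proper actions, fixed-point algebras and naturality in nonabelian duality}, J. Funct. Anal. \textbf{254} (2008), 2949--2968; arXiv:0801.0161.

\bibitem{meyer} R. Meyer, \emph{Generalized fixed point algebras and square-integrable group actions}, J. Funct. Anal. \textbf{186} (2001), 167--195; arXiv:math/0011076.

\bibitem{quigg} J. Quigg, \emph{Landstad duality for $C^*$-coactions}, Math. Scand. \textbf{71} (1992), 277--294.

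\bibitem{proper} M. A. Rieffel, \emph{Proper actions of groups on $C^*$-algebras}, Mappings of Operator Algebras, Progr. Math., vol.~84, Birkh\"auser, Boston, 1990, pp.~141--182.

\bibitem{integrable} M. A. Rieffel, \emph{Integrable and proper actions on $C^*$-algebras, and square-integrable representations of groups}, Expo. Math. \textbf{22} (2004), 1--53; arXiv:math/9809098.

\bibitem{vaes} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{williams} D. P. Williams, \emph{Crossed Products of $C^*$-Algebras}, Math. Surveys Monogr., vol.~134, Amer. Math. Soc., Providence, 2007.

\end{thebibliography}

\end{document}
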